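\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}

\title{Heat Flow on Groups of Heisenberg Type: The Optimal Li--Yau Constant and the Geodesic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best constant $N$ in the inequality $|\nabla\log u|^2-\partial_t\log u\le N/(2t)$ for positive solutions of the subelliptic heat equation on an H-type group of rank $2n$ with center of dimension $r$. For $n\ge(11r-2)/3$ we prove that $N$ equals the geodesic dimension $2n+3r$. This covers all but finitely many H-type groups, including the Heisenberg groups $\HH^n$ with $n\ge3$, and it yields the optimal parabolic Harnack inequality. For $5n<6r+2$, in particular on $\HH^1$, the inequality with the geodesic dimension is false. The proof combines a representation of the heat kernel as a mixture of vertical heat flows with a maximum principle in the radial variables. Finitely many groups, among them $\HH^2$, remain undecided.
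\end{abstract}

\section{Introduction and main results}

On a complete $N$-dimensional Riemannian manifold with nonnegative Ricci curvature, Li and Yau \cite{LY} proved that positive solutions of the heat equation satisfy
\begin{equation}\label{eq:LY}
|\nabla\log u|^2-\partial_t\log u\le\frac N{2t}.
\end{equation}
The Euclidean heat kernel gives equality. The constant $N$ also appears in the Laplacian comparison theorem and in the contraction of volume along geodesics, and in Riemannian geometry the three estimates are sharp on the same model.

For sub-Laplacians, estimates of this kind go back to Cao and Yau \cite{CY}. Bakry, Baudoin, Bonnefont, and Qian \cite{BBBQ} treated the three-dimensional model spaces, and Baudoin and Garofalo \cite{BG} obtained a general result from a curvature-dimension inequality with a vertical term; see also \cite{Qian,CCL}. In these estimates the gradient carries a coefficient smaller than one. Bounds with unspecified constants are available in much greater generality \cite{Dir}. It is pointed out in \cite{BBBQ,Gar} that the curvature-dimension method does not lead to sharp constants. To our knowledge, the best constant in \eqref{eq:LY} has not been determined on any nonabelian Carnot group.

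The corresponding geometric problem has been solved. Juillet \cite{Jui} proved that the Heisenberg group $\HH^n$ has the measure contraction property with optimal exponent $2n+3$. Barilari and Rizzi \cite{BR} extended this to H-type groups, where the optimal exponent is the geodesic dimension. This number exceeds both the topological and the homogeneous dimension. The question addressed here is whether it is also the best constant for the heat flow.

Let $J_1,\dots,J_r$, $r\ge1$, be skew-symmetric matrices on $\R^{2n}$ with $J_kJ_l+J_lJ_k=-2\delta_{kl}I$. The associated H-type group \cite{Kap} is $\G=\R^{2n}\times\R^r$, with left-invariant fields and sub-Laplacian
\[
X_i=\partial_{x_i}+\frac12\sum_{k=1}^r(J_kx)_i\,\partial_{z_k},
\qquad \Delta=\sum_{i=1}^{2n}X_i^2 .
\]
We write $\nabla=(X_1,\dots,X_{2n})$, and $d_{\mathrm{SR}}$ denotes the Carnot--Carath\'eodory distance. The homogeneous dimension is $2n+2r$ and the geodesic dimension is $2n+3r$. The case $r=1$ is $\HH^n$. Let $N(\G)\in(0,\infty]$ be the least $N$ such that \eqref{eq:LY} holds for all positive solutions of $\partial_tu=\Delta u$ on all strips $(0,t_0)\times\G$.

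Our main result identifies this constant.

\begin{theorem}\label{thm:main}
If $n\ge(11r-2)/3$, then $N(\G)=2n+3r$. In particular, for $n\ge3$, every positive solution of the heat equation on $\HH^n$ satisfies
\[
|\nabla\log u|^2-\partial_t\log u\le\frac{2n+3}{2t},
\]
and $2n+3$ cannot be replaced by a smaller number.
\end{theorem}

The hypothesis excludes only finitely many H-type groups; see Section~\ref{sec:examples}. For comparison, the estimate of \cite{BG} gives
\[
\frac n{n+3r}\,|\nabla\log u|^2-\partial_t\log u\le\frac{2n+6r}{2t}.
\]
Theorem~\ref{thm:main} improves both sides at once. Its integrated form is as follows.

\begin{corollary}\label{cor:harnack}
If $n\ge(11r-2)/3$, then every positive solution on $(0,t_0)\times\G$ satisfies
\begin{equation}\label{eq:harnack}
u(t_1,g_1)\le u(t_2,g_2)\Bigl(\frac{t_2}{t_1}\Bigr)^{N/2}
\exp\frac{d_{\mathrm{SR}}(g_1,g_2)^2}{4(t_2-t_1)},
\qquad 0<t_1<t_2<t_0,
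\end{equation}
with $N=2n+3r$. The inequality fails for every smaller $N$.
\end{corollary}

Our second result shows that a restriction on the rank is necessary.

\begin{theorem}\label{thm:failure}
Every H-type group satisfies $N(\G)\ge2n+3r$. If $5n<6r+2$, then $N(\G)>2n+3r$. In particular, $N(\HH^1)>5$.
\end{theorem}

Thus, unlike in the Riemannian model, the measure contraction exponent need not be an admissible Li--Yau constant. We do not decide the cases $(6r+2)/5\le n<(11r-2)/3$, and we do not compute $N(\G)$ when $5n<6r+2$. Among the Heisenberg groups, the question of equality remains open only for $\HH^2$.

The proof of Theorem~\ref{thm:main} uses two estimates for the heat kernel. The first is a lower bound for its radial logarithmic derivative. It comes from writing the kernel as a mixture of Euclidean heat kernels in the central variable. The second is an upper bound for the sum of the Li--Yau quantity and a multiple of that derivative. It follows from a maximum principle in which, as in the $P$-function method (see, for example, \cite{Mod}), the first-order condition at the maximum controls the trace-free Hessian. The two estimates fit together without loss in the constant.

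Section~\ref{sec:prelim} proves the first estimate and Theorem~\ref{thm:failure}. Section~\ref{sec:bochner} derives the Bochner and gradient identities, and Section~\ref{sec:barrier} proves the second estimate. Section~\ref{sec:solutions} passes to arbitrary positive solutions. Section~\ref{sec:examples} treats the classical families.

\section{Preliminaries and the vertical heat flow}\label{sec:prelim}

Put $R=|x|^2/4$ and $\zeta=(R,z)\in[0,\infty)\times\R^r$. Let $D$ and $\Delta_0$ be the Euclidean gradient and Laplacian in $\zeta$. For a function $\phi$ of $\zeta$, the relations between the $J_k$ give
\[
\Delta\phi=R\Delta_0\phi+n\phi_R,\qquad|\nabla\phi|^2=R|D\phi|^2 .
\]
The heat kernel $p_t=e^{t\Delta}\delta_e$ is given by the classical formula \cite{Gav,Cyg,Ran}
\begin{equation}\label{eq:kernel}
p_1(R,z)=\frac{e^{-R}}{(4\pi)^n(2\pi)^r}\int_{\R^r}e^{i\lambda\cdot z}
\Bigl(\frac{|\lambda|}{\sinh|\lambda|}\Bigr)^ne^{-R\psi(|\lambda|)}\dd\lambda,
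\qquad\psi(\lambda)=\lambda\coth\lambda-1,
\end{equation}
together with $p_t(\zeta)=t^{-n-r}p_1(\zeta/t)$. The function $p_1$ is positive, smooth up to $R=0$, and radial in $z$. Define
\[
f=\log p_1,\qquad h=1+f_R,\qquad F=R|Df|^2+\zeta\cdot Df .
\]
By scaling,
\begin{equation}\label{eq:scaling}
|\nabla\log p_t|^2-\partial_t\log p_t=\frac{n+r+F(\zeta/t)}t .
\end{equation}
Thus the kernel satisfies \eqref{eq:LY} with $N=2n+3r$ exactly when $F\le r/2$. The heat equation becomes
\begin{equation}\label{eq:pde}
R\Delta_0f+nf_R+F+n+r=0 .
\end{equation}
Throughout, we use the notation
\begin{equation}\label{eq:notation}
\delta=\frac{2r+4}9,\qquad\beta=n-\delta,\qquad b=\frac1{2R+\beta}.
\end{equation}

\begin{lemma}\label{lem:psi}
For $\lambda>0$,
\[
\frac{18\psi}{9+2\psi}\le\lambda\psi'\le2\psi .
\]
Moreover, $\lambda\psi'=2\psi-\frac25\psi^2+O(\psi^3)$ uniformly on $(0,\infty)$.
\end{lemma}

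\begin{proof}
Each term of $\psi=\sum_{j\ge1}2\lambda^2/(\lambda^2+\pi^2j^2)$ is concave in $\lambda^2$ and vanishes at zero. This gives the upper bound. The expansion follows from $\psi=\lambda^2/3-\lambda^4/45+O(\lambda^6)$ near zero and from the upper bound elsewhere.

Put $K(\psi)=18\psi/(9+2\psi)$ and $\Phi=\lambda\psi'-K(\psi)$. Near zero, $\Phi=\frac2{45}\psi^2+O(\psi^3)>0$. Since $\lambda\psi'=\lambda^2-\psi^2-\psi$, at a positive zero of $\Phi$ we have
\[
\lambda\Phi'=2(\psi^2+\psi+K)-(2\psi+1+K')K
=\frac{2\psi^2(81-18\psi+44\psi^2+8\psi^3)}{(9+2\psi)^3}>0 .
\]
Hence $\Phi$ has no first positive zero.
\end{proof}

Let $\E$ denote expectation for the probability measure on $(0,\infty)$ with density proportional to $\lambda^{r-1}(\lambda/\sinh\lambda)^ne^{-R\psi}$. Put $a=a(R)=\E\psi$. By \eqref{eq:kernel},
\begin{equation}\label{eq:axis}
h(R,0)=-a,\qquad F(R,0)=Ra(1+a).
\end{equation}
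The logarithmic derivative of $\lambda/\sinh\lambda$ is $-\psi/\lambda$. Integration by parts therefore gives, for the two functions $g$ used below,
\begin{equation}\label{eq:ibp}
\E\bigl[g'+(r-1)g/\lambda\bigr]=\E\bigl[g\,(R\psi'+n\psi/\lambda)\bigr].
\end{equation}

\begin{proposition}\label{prop:lower}
We have $z\cdot D_zf\le0$ and $h(R,z)\ge h(R,0)$. If $\beta>0$, then
\begin{equation}\label{eq:lower}
h\ge-rb .
\end{equation}
\end{proposition}

\begin{proof}
Both $\psi$ and $\log(\sinh\lambda/\lambda)=\sum_j\log(1+\lambda^2/(\pi^2j^2))$ are Bernstein functions of $\lambda^2$. Hence $(\lambda/\sinh\lambda)^ne^{-R\psi}$ is completely monotone in $\lambda^2$, and it tends to zero at infinity. By Bernstein's theorem, $q=e^Rp_1(R,\cdot)$ is a positive mixture of the Euclidean heat kernels $\mathsf g_\sigma$ on $\R^r$, $\sigma>0$. Consequently $\log q(z)=\Theta(|z|^2)$ with $\Theta$ convex and nonincreasing. This proves the first assertion.

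For $z,w\in\R^r$, convexity gives
\[
\frac{q(z+w)+q(z-w)}{2q(z)}\ge e^{\Theta(|z|^2+|w|^2)-\Theta(|z|^2)}\ge\frac{q(w)}{q(0)} .
\]
(An inequality of this form for lattice Gaussians is due to Regev and Stephens-Davidowitz \cite{RSD}.) Integrating against $\mathsf g_\sigma(w)$ shows that $(\mathsf g_\sigma*q)/q$ is minimal at $z=0$. Now
\[
\psi(\lambda)=\int_0^\infty(1-e^{-\sigma\lambda^2})\,\nu(\sigma)\dd\sigma,
\qquad\nu(\sigma)=\sum_{j\ge1}2\pi^2j^2e^{-\pi^2j^2\sigma}.
\]
Differentiating \eqref{eq:kernel} in $R$, we obtain
\[
h=\frac{\partial_Rq}q=\int_0^\infty\Bigl(\frac{\mathsf g_\sigma*q}q-1\Bigr)\nu(\sigma)\dd\sigma .
\]
Thus $h(R,z)\ge h(R,0)=-a$.

Finally, take $g=\lambda(1+2\psi/9)$ in \eqref{eq:ibp}. By Lemma~\ref{lem:psi}, the left side is at most $r+\frac29(r+2)a=r+\delta a$, and the right side is at least $(2R+n)a$. Hence $a\le rb$.
\end{proof}

\begin{proposition}\label{prop:asymptotic}
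As $R\to\infty$,
\[
F(R,0)=\frac r2+\frac{r(6r+2-5n)}{20R}+o(R^{-1}).
\]
\end{proposition}

\begin{proof}
By Laplace's method, the moments of $R\psi$ converge to those of the Gamma law with shape $r/2$. Thus
\[
Ra\to\frac r2,\qquad R^2\,\E\psi^2\to\frac{r(r+2)}4,\qquad\E\psi^3=O(R^{-3}).
\]
The choice $g=\lambda$ in \eqref{eq:ibp} gives $R\,\E[\lambda\psi']+na=r$. By the expansion in Lemma~\ref{lem:psi},
\[
2Ra=r-\frac{nr}{2R}+\frac{r(r+2)}{10R}+o(R^{-1}).
\]
Substitution in \eqref{eq:axis} proves the formula.
\end{proof}

Since $p_t$ is a positive solution, Theorem~\ref{thm:failure} follows from \eqref{eq:scaling} and Proposition~\ref{prop:asymptotic}.

\section{Bochner and gradient identities}\label{sec:bochner}

In this section and the next, assume $n\ge(11r-2)/3$. Set
\[
\gamma=\delta-1\ge-\frac13,\qquad\rho=2r+1,\qquad\beta_0=3r+2\gamma=\frac{31r-10}9 .
\]
The assumption is equivalent to $\beta\ge\beta_0$. In particular, $\beta\ge7r/3$.

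Put $y=\beta b\in(0,1]$ and define
\begin{equation}\label{eq:P}
P=F+\beta(h+rb)-\frac r2 .
\end{equation}
In view of \eqref{eq:lower}, our aim is to prove $P\le0$. We also write
\[
\xi=P-ry,\qquad m=F+\beta h=\frac r2+\xi,\qquad S=|Df|^2,\qquad T=-R\Delta_0f .
\]
Equation \eqref{eq:pde} gives
\begin{equation}\label{eq:T}
T=F+r+nh=\frac{3r}2+\xi+\delta h .
\end{equation}
The linearization of \eqref{eq:pde} is
\[
\M=R\Delta_0+n\partial_R+(2R\,Df+\zeta)\cdot D .
\]

Fix a point with $R>0$. After a rotation of $\R^r$, we may assume $z=(z_1,0,\dots,0)$. By radial symmetry, $Df$ and $DP$ lie in the $(R,z_1)$-plane, and
\[
R\,D^2f=\begin{pmatrix}A&C\\C&B\end{pmatrix}\oplus(-s)I_{r-1}
\]
for some real $A,B,C,s$. We identify this plane with $\mathbb C$, so that $\zeta=R+iz_1$, and put
\[
\varphi=f_R+if_{z_1},\qquad E=A-B+2iC,\qquad\tau=-(A+B),\qquad W=2R\varphi+\zeta+\beta .
\]
Then $S=|\varphi|^2$ and $T=\tau+(r-1)s$.

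\begin{lemma}\label{lem:bochner}
At every point with $R>0$,
\begin{align*}
\M P={}&\tau^2+|E+\varphi|^2+\gamma S+2(r-1)(s^2+sf_R)-(\delta+r+m)\\
&+\frac{2y}{1-y}\,T+ry\bigl[(1-y)(1+4b-2h)-2y-2\delta b\bigr].
\end{align*}
\end{lemma}

\begin{proof}
Let $e_R$ be the unit vector in the $R$-direction. Differentiating \eqref{eq:pde} gives
\begin{equation}\label{eq:MDf}
\M Df=-Df+(T/R-S)e_R .
\end{equation}
Also $\M\zeta=ne_R+2R\,Df+\zeta$. The product rule then yields
\begin{align*}
\M(RS)&=2R^2|D^2f|^2+2f_RT+4R\,Df\cdot Df_R+nS-RS,\\
\M(\zeta\cdot Df)&=RS+nf_R-T=RS-(n+r+F).
\end{align*}
In the notation above,
\begin{align*}
2R^2|D^2f|^2&=\tau^2+|E|^2+2(r-1)s^2,\\
2f_RT+4R\,Df\cdot Df_R&=2\operatorname{Re}(E\bar\varphi)+2(r-1)sf_R .
\end{align*}
Therefore
\[
\M F=\tau^2+|E+\varphi|^2+(n-1)S+2(r-1)(s^2+sf_R)-(n+r+F).
\]
By \eqref{eq:MDf}, $\beta\M h=\beta T/R-\beta S-\beta(h-1)$, and $\beta/R=2y/(1-y)$. Finally, $2Rb=1-y$ and $nb=y+\delta b$, so
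\[
\M b=8Rb^3-2b^2\bigl(n+R(2h-1)\bigr)=b\bigl[(1-y)(1+4b-2h)-2y-2\delta b\bigr].
\]
Adding $\M F$, $\beta\M h$, and $r\beta\M b$ proves the lemma.
\end{proof}

The next identity expresses the trace-free part $E$ through first derivatives. Put
\begin{equation}\label{eq:dLambda}
\Lambda=(R-\beta)^2+4Rm,\qquad d=R-\beta+2m+2ry(1-y).
\end{equation}

\begin{lemma}\label{lem:gradient}
At every point with $R>0$, we have $|W|^2=\Lambda+z_1^2$ and
\[
(E+\varphi)\overline W=(\tau-h+if_{z_1})W+d+iz_1+2R\,DP .
\]
\end{lemma}

\begin{proof}
Expanding the square gives
\[
|W|^2=4R(F+\beta f_R)+(R+\beta)^2+z_1^2=\Lambda+z_1^2 .
\]
The $2\times2$ block of $R\,D^2f$ acts on $w\in\mathbb C$ by $w\mapsto\frac12(-\tau w+E\bar w)$. Moreover, $R\,\partial_Ry=-y(1-y)$. Differentiating \eqref{eq:P}, we obtain
\[
2R\,DP=-\tau W+E\overline W+2R(S+\varphi)-2ry(1-y).
\]
Since $\varphi\overline W=2RS+\varphi(\bar\zeta+\beta)$ and $\bar\zeta-2R=-\zeta$, this becomes
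\[
(E+\varphi)\overline W=\tau W-\varphi(\zeta-\beta)+2ry(1-y)+2R\,DP .
\]
A direct expansion gives
\[
(1+\bar\varphi)W-\varphi(\zeta-\beta)=R-\beta+2m+iz_1 .
\]
Substitute this identity and use $1+\bar\varphi=h-if_{z_1}$.
\end{proof}

\section{The barrier estimate}\label{sec:barrier}

We first bound the quotient $(d+iz_1)/W$ that arises from Lemma~\ref{lem:gradient}. Define
\[
\ell(y)=\begin{cases}\dfrac{18}{49},&0<y\le\frac12,\\[2mm]
\dfrac3{28}+\dfrac43(3y-2)_+,&\frac12<y<1.\end{cases}
\]
Note that $\ell<3/2$.

\begin{lemma}\label{lem:k}
If $R>0$ and $P\ge0$, then $\Lambda>4RP$. The number $k\ge1$ defined by $k^2=\max\{1,d^2/\Lambda\}$ satisfies
\[
\frac{k^2-1}2\le\ell(y)y^2+\frac{2P^2}{5r^2}.
\]
In particular, $k\le2+P$.
\end{lemma}

\begin{proof}
Put $\hat\beta=\beta/r\ge7/3$, $\hat R=R/r$, $\varepsilon=P/r$, and $\sigma=\frac12-y^2$. Then
\[
\hat R=\frac{\hat\beta(1-y)}{2y},\qquad\hat R-\hat\beta=\frac{\hat\beta(1-3y)}{2y}.
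\]
From \eqref{eq:dLambda},
\[
\frac\Lambda{r^2}=\Lambda_0+4\hat R\varepsilon,\qquad
\frac{d^2-\Lambda}{4r^2}=D_0+\varepsilon(\varepsilon+2\sigma-\hat\beta),
\]
where
\[
\Lambda_0=(\hat R-\hat\beta)^2+4\hat R\bigl(\tfrac12-y\bigr),\qquad
D_0=\tfrac12\hat\beta\,y(3y-2)+\sigma^2 .
\]
We claim that $\Lambda_0>0$ and $2(D_0)_+/\Lambda_0\le\ell(y)y^2$.

Suppose first that $y\le1/2$. Then $\Lambda_0>0$ and $\Lambda_0\ge(\hat R-\hat\beta)^2$. Also
\[
4D_0\le1-3y(2-3y)=(1-3y)^2 .
\]
Hence $2(D_0)_+/\Lambda_0\le2y^2/\hat\beta^2\le\frac{18}{49}y^2$.

Suppose next that $y>1/2$, and put $v=3y-1$. Since $4y(1-y)\le1$ and $v^2\ge3(2y-1)$,
\[
\frac{4\hat R(y-\frac12)}{(\hat R-\hat\beta)^2}
=\frac{4y(1-y)(2y-1)}{\hat\beta v^2}\le\frac1{3\hat\beta}\le\frac17 .
\]
Thus $\Lambda_0\ge\frac67\hat\beta^2v^2/(4y^2)$. Furthermore, $y(3y-2)=(v^2-1)/3$ and $|\sigma|\le\frac14\max\{1,v\}$. For $v\le1$ these give $D_0\le v^2/16$. For $v\ge1$ we use $1-v^{-2}\le2(v-1)$. In both cases,
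\[
\frac{D_0}{v^2}\le\frac1{16}+\frac{\hat\beta}3(v-1)_+ .
\]
Therefore
\[
\frac{2(D_0)_+}{\Lambda_0}\le\frac{28}3y^2\Bigl(\frac1{16\hat\beta^2}+\frac{(v-1)_+}{3\hat\beta}\Bigr)\le\ell(y)y^2,
\]
which proves the claim.

The term $\varepsilon(\varepsilon+2\sigma-\hat\beta)$ is at most $\varepsilon^2$. It is positive only if $\varepsilon>\hat\beta-1\ge4/3$, and then
\[
\frac\Lambda{r^2}\ge(\hat R-\hat\beta)^2+\frac{10}3\hat R\ge\frac{10}3\hat\beta-\frac{25}9\ge5 .
\]
Its contribution to $(k^2-1)/2$ is thus at most $\frac25\varepsilon^2$.
\end{proof}

\begin{proposition}\label{prop:differential}
At every point with $R>0$ and $P\ge0$,
\[
\M P\ge P+\frac{P^2}{2r}-(2+P)\mathcal E-\frac{\mathcal E^2}2,
\qquad\mathcal E=\frac{2R|DP|}{|W|}.
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:gradient} and~\ref{lem:k}, $W\ne0$ and $|E+\varphi|=|V+U|$, where
\[
V=\tau-h+if_{z_1},\qquad|U|\le k+\mathcal E .
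\]
We use the identity
\[
|V+U|^2=\tfrac13|V|^2-\tfrac12|U|^2+\tfrac23\bigl|V+\tfrac32U\bigr|^2 .
\]
Since $\gamma\ge-1/3$, it gives
\[
|E+\varphi|^2+\gamma S\ge\tfrac13(\tau-h)^2+\gamma f_R^2-\tfrac12|U|^2 .
\]
Next, completing squares and applying Cauchy--Schwarz with $T=\tau+(r-1)s$, we get
\begin{align*}
&\tau^2+\tfrac13(\tau-h)^2+2(r-1)(s^2+sf_R)\\
&\qquad=\frac43\Bigl(\tau-\frac h4\Bigr)^2+2(r-1)\Bigl(s+\frac{f_R}2\Bigr)^2+\frac{h^2}4-\frac{r-1}2f_R^2\\
&\qquad\ge\frac4\rho\Bigl(T-\frac h4+\frac{r-1}2f_R\Bigr)^2+\frac{h^2}4-\frac{r-1}2f_R^2 .
\end{align*}
By \eqref{eq:T} and $f_R=h-1$, the expression in the last parentheses equals $\frac\rho2(1+\frac h2)+\xi+\gamma h$. Insert these bounds into Lemma~\ref{lem:bochner}. The constant terms cancel, and we obtain
\begin{equation}\label{eq:MPXi}
\M P\ge\Xi-\tfrac12(|U|^2-1),
\end{equation}
where
\begin{align*}
\Xi={}&3\xi+(\beta_0+2\xi)h+(1+3\gamma)h^2+\frac4\rho(\xi+\gamma h)^2\\
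&+\frac{2y}{1-y}\Bigl(\frac{3r}2+\xi+\delta h\Bigr)+ry\bigl[(1-y)(1+4b-2h)-2y-2\delta b\bigr].
\end{align*}

The coefficient of $h^2$ in $\Xi$ is nonnegative. Discard this term and substitute $\xi=P-ry$. This gives
\begin{equation}\label{eq:Xi}
\Xi\ge\frac4\rho P^2+L_1P+L_2h
+r\Bigl[y+\Bigl(\frac{4r}\rho-3\Bigr)y^2+\frac{y^2}{1-y}+by(4-4y-2\delta)\Bigr],
\end{equation}
with
\begin{align*}
L_1&=3-\frac{8r}\rho y+\frac{2y}{1-y}+\Bigl(2+\frac{8\gamma}\rho\Bigr)h,\\
L_2&=r(3-4y+2y^2)+2\gamma-\frac{8\gamma r}\rho y+\frac{2\delta y}{1-y}.
\end{align*}

By \eqref{eq:lower}, $h\ge-rb\ge-\frac37y$. Also $0<2+8\gamma/\rho<3$ and $8r/\rho<4$. Hence
\[
L_1\ge3-6y+\frac{2y}{1-y}\ge4\sqrt3-5>1 .
\]
If $\gamma<0$, then $L_2\ge r+2\gamma>0$. If $\gamma\ge0$, then $L_2\ge r+2\gamma(1-y)>0$. We may therefore replace $h$ by $-rb$ in the term $L_2h$. Thus
\begin{equation}\label{eq:Z}
\Xi\ge P+\frac4\rho P^2+rZ(b),
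\end{equation}
where
\[
Z(b)=y+\Bigl(\frac{4r}\rho-3\Bigr)y^2+\frac{y^2}{1-y}-b\bigl[L_2-y(4-4y-2\delta)\bigr].
\]

We show that $rZ(b)\ge\ell(y)y^2$. For fixed $y$, the function $Z$ is affine in $b$, and $0<b=y/\beta\le y/\beta_0$. It suffices to check the two endpoints. At the first,
\[
Z(0)\ge y^2\Bigl(\frac1y+\frac1{1-y}-\frac53\Bigr)\ge\frac73y^2 .
\]
At the second, the terms of first order in $y$ cancel, and $Z(y/\beta_0)=y^2Y_r(y)$ with
\[
Y_r(y)=\frac{18r^2-25r+58}{(2r+1)(31r-10)}-9\kappa y+\frac{1-2\kappa}{1-y},
\qquad\kappa=\frac{2r+4}{31r-10}.
\]

Let $r\ge2$. The first term of $Y_r$ is at least $1/5$, because $28r^2-136r+300>0$. Moreover, $\kappa\le2/13$. Hence
\[
Y_r\ge\frac15+\frac9{13}\Bigl(\frac1{1-y}-2y\Bigr)\ge\frac15+\frac9{13}(2\sqrt2-2)>\frac34,
\]
and so $rY_r>3/2>\ell$.

Let $r=1$. Then
\[
Y_1=\frac{17}{21}-\frac{18}7y+\frac3{7(1-y)} .
\]
On $(0,\frac12]$ this function decreases to $8/21>18/49$. On $(0,1)$, the inequality of arithmetic and geometric means gives
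\[
Y_1\ge\frac{2\sqrt{54}}7-\frac{37}{21}>\frac13,
\qquad
Y_1-\frac43(3y-2)\ge\frac{2\sqrt{138}}7-\frac{65}{21}>\frac14 .
\]
Both bounds exceed $3/28$. Hence $Y_1>\ell$, and $rZ(b)\ge\ell(y)y^2$ for all $r$.

Finally, Lemma~\ref{lem:k} gives
\[
\tfrac12(|U|^2-1)\le\ell(y)y^2+\frac{2P^2}{5r^2}+(2+P)\mathcal E+\frac{\mathcal E^2}2 .
\]
Combine this with \eqref{eq:MPXi} and \eqref{eq:Z}, and use $\frac4\rho-\frac2{5r^2}\ge\frac1{2r}$.
\end{proof}

The quadratic term in Proposition~\ref{prop:differential} permits a cutoff argument of Li--Yau type. No bound on $P$ at infinity is needed.

\begin{theorem}\label{thm:barrier}
If $n\ge(11r-2)/3$, then, on $[0,\infty)\times\R^r$,
\[
F\le\frac r2-\beta(h+rb)\le\frac r2 .
\]
\end{theorem}

\begin{proof}
The second inequality is \eqref{eq:lower}. We prove $P\le0$.

At $R=0$, Proposition~\ref{prop:lower} gives $F=z\cdot D_zf\le0$, and \eqref{eq:T} gives $nh=-r-F$. Since $\beta>n/2$,
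\[
P=\frac\delta nF-\frac{r\beta}n+\frac r2<0\qquad(R=0).
\]

Let $\omega=\log(1+|\zeta|^2)$ and $\chi=1-\eta\omega$, where $\eta>0$. Suppose that $\chi^2P$ has a positive maximum on the compact set $\{R\ge0,\ \chi\ge0\}$. At a maximum point, $R$, $\chi$, and $P$ are positive. Put $\vartheta=\eta/\chi$. The conditions $D(\chi^2P)=0$ and $\M(\chi^2P)\le0$ give
\[
DP=2\vartheta P\,D\omega,\qquad
\M P\le2\vartheta P\,\M\omega+6\vartheta^2PR|D\omega|^2 .
\]

Below, $C$ denotes constants depending only on $n$ and $r$. We have
\[
|D\omega|\le\frac2{(1+|\zeta|^2)^{1/2}},\qquad|\Delta_0\omega|\le\frac C{1+|\zeta|^2}.
\]
The drift of $\M$ is $W+\delta e_R$, and Lemmas~\ref{lem:gradient} and~\ref{lem:k} give
\[
4RP\le|W|^2\le C(1+|\zeta|^2)(1+P).
\]
It follows that
\[
\M P\le CP\bigl(\vartheta\sqrt{1+P}+\vartheta^2\bigr),\qquad\mathcal E\le4\vartheta\sqrt P .
\]
Proposition~\ref{prop:differential} now implies
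\[
P(1+P)\le C\bigl(\vartheta\sqrt P\,(1+P)+\vartheta^2P\bigr).
\]
Hence $1\le C(\vartheta/\sqrt P+\vartheta^2/P)$, and so $P\le C\vartheta^2$.

We conclude that $\chi^2P\le C\eta^2$ throughout $\{R\ge0,\ \chi\ge0\}$. This also holds if there is no positive maximum. Letting $\eta\downarrow0$ at a fixed point gives $P\le0$.
\end{proof}

\section{Positive solutions and the Harnack inequality}\label{sec:solutions}

We use the representation theorem of Bonfiglioli and Uguzzoni \cite{BU}: every nonnegative solution of the heat equation on $(0,t_0)\times\G$ has the form
\begin{equation}\label{eq:widder}
u(t,g)=\int_\G p_t(g'^{-1}g)\dd\mu(g')
\end{equation}
for a nonnegative Radon measure $\mu$. We also use the following standard equivalence; the direct implication is the argument of \cite{LY}.

\begin{lemma}\label{lem:equivalence}
A smooth positive function on $(0,t_0)\times\G$ satisfies \eqref{eq:LY} if and only if it satisfies \eqref{eq:harnack} with the same $N$.
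\end{lemma}

\begin{proof}
Let $c:[t_1,t_2]\to\G$ be a minimizing horizontal curve of constant speed from $g_1$ to $g_2$. By \eqref{eq:LY},
\[
\frac{\mathrm d}{\mathrm dt}\log u(t,c(t))
\ge|\nabla\log u|^2-|\nabla\log u|\,|\dot c|-\frac N{2t}
\ge-\frac{|\dot c|^2}4-\frac N{2t}.
\]
Integration gives \eqref{eq:harnack}.

Conversely, fix $(t,g)$, and let $Y$ be the left-invariant horizontal field equal to $-2\nabla\log u(t,g)$ at $g$. Apply \eqref{eq:harnack} to $(t,g)$ and $(t+\sigma,g\exp\sigma Y)$, whose spatial distance is at most $\sigma|Y|$. Taking logarithms, dividing by $\sigma$, and letting $\sigma\downarrow0$ gives
\[
0\le\partial_t\log u+Y\log u+\frac{|Y|^2}4+\frac N{2t},
\]
which is \eqref{eq:LY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:harnack}]
By Theorem~\ref{thm:barrier} and \eqref{eq:scaling}, the heat kernel satisfies \eqref{eq:LY} with $N=2n+3r$. By Lemma~\ref{lem:equivalence} and left invariance, all its left translates satisfy \eqref{eq:harnack}. This inequality is linear in $u$, so \eqref{eq:widder} extends it to every positive solution. Such solutions are smooth by hypoellipticity, and the lemma then gives \eqref{eq:LY}. Optimality in both inequalities follows from Theorem~\ref{thm:failure} and the same lemma.
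\end{proof}

\section{Examples: classical families and exceptional groups}\label{sec:examples}

The space $\R^{2n}$ is a module over the Clifford algebra with $r$ generators, so $2n\ge2^{\lfloor r/2\rfloor}$. The inequality $n<(11r-2)/3$ can therefore hold for only finitely many pairs $(n,r)$. For each pair there are finitely many such modules up to equivalence. Hence Theorem~\ref{thm:main} determines $N(\G)$ for all but finitely many H-type groups.

\begin{example}
For the Heisenberg groups, Proposition~\ref{prop:asymptotic} reads
\[
\bigl(|\nabla\log p_t|^2-\partial_t\log p_t\bigr)(x,0)
=\frac{2n+3}{2t}+\frac{8-5n}{5|x|^2}+o(|x|^{-2})
\]
as $|x|\to\infty$ with $t$ fixed. On $\HH^1$ the limit is approached from above, so $N(\HH^1)>5$. For $n\ge2$ it is approached from below. For $n\ge3$, Theorem~\ref{thm:main} shows that the limit is also a global upper bound. The sign suggests that $N(\HH^2)=7$, but our barrier does not prove this.
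\end{example}

\begin{example}
The quaternionic Heisenberg group of rank $4j$ has $n=2j$ and $r=3$. Its Li--Yau constant equals the geodesic dimension $4j+9$ for $j\ge6$, and it exceeds $13$ for $j=1$. The octonionic Heisenberg group has $n=4$ and $r=7$, and its constant exceeds the geodesic dimension $29$.
\end{example}

\end{document}
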